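\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Nor}{\mathrm{Nor}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tq}{\tau^{(H_q,\beta)}}

\begin{document}
\baselineskip 16pt

\begin{center}
{\Large\bf A short proof of the matrix integral formula for\\[4pt]
quantum weighted Hurwitz numbers}\\
\bigskip
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Harnad and Runov expressed the KP $\tau$-function that generates quantum weighted Hurwitz numbers as a matrix integral whose kernel is an infinite product of $\Gamma$-functions. A short proof of their theorem is given. The kernel satisfies a first order difference equation, which reduces convergence of the integral to the ratio test, and the residues of the integral are the terms of the Schur function series. Neither asymptotic expansions nor a basis for the Grassmannian element are needed. The normalization of the formula is corrected, and the result is shown to hold for all complex parameters for which the $\tau$-function and the kernel are defined.
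\end{abstract}

\section{Introduction}

A Hurwitz number counts the coverings of the sphere that have prescribed branching or, in algebraic terms, the factorizations of the identity permutation into factors of prescribed cycle types. Okounkov \cite{Ok} showed that simple Hurwitz numbers are generated by a $\tau$-function of the class called {\em hypergeometric} \cite{OrSc}. This was extended to {\em weighted} Hurwitz numbers in \cite{GH,HO}. Matrix integrals with an external source were found for these $\tau$-functions by Borot, Eynard, Mulase and Safnuk \cite{BEMS} in the simple case, by Bertola and Harnad \cite{BH} for rational weights, and by Harnad and Runov \cite{HR} for {\em quantum} weights. The last two results are reviewed in \cite{H}.

Here we give a short proof of the main theorem of \cite{HR}. It states (Theorem \ref{thm_main} below) that at the trace invariants $[X]$ of a matrix with eigenvalues $x_1,\dots,x_n$,
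\begin{equation}
\tq([X])=c_n\,
\frac{\beta^{\frac12 n(n-1)}\big(\prod_{i=1}^n x_i^{n-1}\big)\Delta(\ln x)}{\big(\prod_{i=1}^n i!\big)\Delta(x)}\,
\Zb_{d\mu_q}\big(\ln(-\beta X)\big),
\label{intro_formula}
\end{equation}
where $\Delta(x)=\prod_{i<j}(x_i-x_j)$, $c_n$ is an explicit constant, and $\Zb_{d\mu_q}$ is the integral over normal matrices defined in \cite{HR}. The constant $c_n$ and the factor $-\beta$ inside the logarithm are missing from \cite[Theorem 5.1]{HR}. Both can be absorbed into the kernel, and the case $n=1$ shows that both are needed (Remark \ref{rem_normalization}).

The proof in \cite{HR} has an analytic and an algebraic part. The first consists of five lemmas, which determine the growth of the kernel and of certain series coefficients, using contour integral summation formulae and Binet's integral for $\ln\Gamma$. The second introduces a basis for an element of the Sato Grassmannian, writes the $\tau$-function as a determinant in this basis, converts that to a Wronskian, and matches it to the matrix integral by Andr\'eief's identity.

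We replace the analytic part by the observation that the kernel $A$ satisfies
\begin{equation}
|A(z+1)|\le \frac{|A(z)|}{|z+n|},\qquad \Re z\ge 0 .
\label{intro_ratio}
\end{equation}
The contour is a sum of integer translates of a single small loop. One ratio test therefore gives the convergence of the integral, its evaluation by residues, and the convergence of the $\tau$-function. The finer asymptotics found in \cite{HR} are neither used nor recovered. The algebraic part can be left out, because the residues are already the terms of the series defining $\tq$.

This way of matching residues with partitions is not new. It is due to Eynard \cite{Ey}, and was combined with the Harish-Chandra--Itzykson--Zuber integral in \cite[Section 2]{BEMS} to treat simple Hurwitz numbers at the level of formal series. Our algebraic steps are theirs, with a different weight. Estimating a Mellin--Barnes integrand by unit shifts is also a familiar device for finite products of $\Gamma$-functions (see, e.g., \cite{Mo}), and the shift of the kernel is used in \cite{BH} to verify the quantum curve equation. What is added here is that this shift supplies all the estimates at infinity that the theorem requires. No result of \cite{HR} is used. We quote four classical formulae: the bialternant formula (\ref{bialternant}), the dimension formula (\ref{dimension}), the unitary integral (\ref{HCIZ}), which \cite{HR} also quotes, and Euler's limit (\ref{Euler_limit}).

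Section \ref{sec_tau} fixes the definitions. In Section \ref{sec_mellin}, integrals against the kernel are evaluated as sums over a lattice. Section \ref{sec_trace} writes $\tq([X])$ as a sum over the same lattice, and Section \ref{sec_matrix} compares the two. Appendix \ref{app} contains the check that the kernel is well defined, and an estimate needed only for the extension to complex parameters.

\section{The generating function for quantum Hurwitz numbers}
\label{sec_tau}

\subsection{Quantum weights}

For partitions $\mu^{(1)},\dots,\mu^{(k)}$ of $N$, let $N!\,H(\mu^{(1)},\dots,\mu^{(k)})$ be the number of $k$-tuples in $S_N$ with these cycle types whose product is the identity. The weight generating function
\begin{equation}
H_q(z):=\prod_{m=0}^\infty(1-q^mz)^{-1},\qquad 0<|q|<1,
\label{Hq}
\end{equation}
gives rise to the {\em quantum weighted Hurwitz numbers} \cite{GH,HR}
\begin{equation}
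H^d_{H_q}(\mu):=\sum_{k=0}^d(-1)^{d-k}\sum_{\mu^{(1)},\dots,\mu^{(k)}}
\frac{H(\mu^{(1)},\dots,\mu^{(k)},\mu)}{\prod_{j=1}^k(1-q^{d_1+\dots+d_j})}.
\end{equation}
The inner sum is over partitions of $|\mu|$ whose colengths $d_j=|\mu|-\ell(\mu^{(j)})$ are positive and add up to $d$.

\subsection{The hypergeometric $\tau$-function}

Let $\beta\ne0$ be such that all the numbers $H_q(j\beta)$, $j\in\Zbb$, are finite, that is,
\begin{equation}
j\beta q^m\ne1\qquad (j\in\Zbb,\ m\ge0).
\label{generic}
\end{equation}
They are then also nonzero. With the conventions of \cite{HR}, set
\begin{equation}
\tq({\bf t}):=\sum_\lambda\frac{d_\lambda}{|\lambda|!}\,r_\lambda\, s_\lambda({\bf t}),
\qquad
r_\lambda:=\prod_{(i,j)\in\lambda}\beta H_q\big((j-i)\beta\big).
\label{tau_def}
\end{equation}
Here $d_\lambda$ is the degree of the irreducible character of $S_{|\lambda|}$ labelled by $\lambda$, and the Schur function $s_\lambda$ is written in terms of the power sums $p_j=jt_j$. The coefficient of $\beta^{|\mu|+d}p_\mu$ in (\ref{tau_def}) is $H^d_{H_q}(\mu)$ \cite{GH}. Only the definition (\ref{tau_def}) is used below.

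As in the estimates of \cite{HR}, we take
\begin{equation}
0<q<1,\qquad \beta<0 .
\label{real_range}
\end{equation}
This restriction is lifted at the end of Section \ref{sec_matrix}.

\section{Mellin--Barnes integrals as sums of residues}
\label{sec_mellin}

Fix $n\ge1$ and put
\begin{equation}
P(z):=\prod_{m=0}^\infty\frac{a_m^{z}\,\Gamma(a_m)}{\Gamma(a_m+z)},
\qquad a_m:=-\beta^{-1}q^{-m}.
\label{P_def}
\end{equation}
The kernel, denoted $A_{H_q,n}$ in \cite{HR}, is
\begin{equation}
A(z):=(-\beta)^{1-n}\,\Gamma(1-n-z)\,P(z).
\label{A_def}
\end{equation}
For a fixed $\epsilon>0$, let $\CC_n$ be the counterclockwise boundary of the half-strip $\Re z\ge\frac12-n$, $|\Im z|\le\epsilon$. (The contour of \cite{HR} also encloses $z=-n$. This makes no difference, since $A$ is regular there.)

\begin{theorem}
\label{thm_residues}
For every $b\ge0$, the function $A(z)e^{b|z|}$ is absolutely integrable on $\CC_n$. If $F$ is entire on $\Cbb^n$ and $|F(\zeta)|\le Be^{b(|\zeta_1|+\dots+|\zeta_n|)}$, then
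\begin{equation}
\int_{(\CC_n)^n}F(\zeta)\prod_{j=1}^nA(\zeta_j)\,d\zeta_j
=(-2\pi\ii\,\beta^{1-n})^n\sum_{l_1,\dots,l_n\ge1-n}F(l)\prod_{j=1}^n\frac{(-1)^{l_j}P(l_j)}{(l_j+n-1)!},
\label{residue_sum}
\end{equation}
where the sum is over integers and converges absolutely.
\end{theorem}

All that we need to know about the infinite product is the following lemma, verified in Appendix \ref{app}.

\begin{lemma}
\label{lem_P}
The product (\ref{P_def}) converges locally uniformly to an entire function, and
\begin{equation}
P(0)=1,\qquad P(z+1)=H_q(\beta z)P(z).
\label{P_shift}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_residues}]
By (\ref{P_shift}) and $\Gamma(w+1)=w\Gamma(w)$,
\begin{equation}
A(z+1)=-\frac{H_q(\beta z)}{z+n}\,A(z).
\label{A_shift}
\end{equation}
If $\Re z\ge0$, then $|1-\beta q^mz|\ge1$ for all $m$. Hence $|H_q(\beta z)|\le1$, which gives (\ref{intro_ratio}).

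For each integer $l\ge1-n$, let $\gamma_l$ be the counterclockwise boundary of the rectangle $|\Re z-l|\le\frac12$, $|\Im z|\le\epsilon$, and put
\[
I_l:=\int_{\gamma_l}|A(z)|\,e^{b|z|}\,|dz|<\infty .
\]
Since $\gamma_{l+1}=\gamma_l+1$, inequality (\ref{intro_ratio}) gives $I_{l+1}\le e^bI_l/l$ for $l\ge1$. So $\sum_lI_l<\infty$. This proves the first claim, because the $\gamma_l$ cover $\CC_n$.

Now integrate $F(\zeta)\prod_jA(\zeta_j)$ over each product $\gamma_{l_1}\times\dots\times\gamma_{l_n}$ and add the results. The integrals of the modulus have sum at most $B(\sum_lI_l)^n$, so the sum converges absolutely and its pieces may be regrouped. In each variable the sides shared by adjacent rectangles cancel, leaving the left side of (\ref{residue_sum}).

On the other hand, the only singularity of $A$ inside $\gamma_l$ is the simple pole of $\Gamma(1-n-z)$ at $z=l$. As $\Gamma$ has residue $(-1)^h/h!$ at $-h$, the residue of $A$ there is
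\[
-\beta^{1-n}\,\frac{(-1)^lP(l)}{(l+n-1)!}.
\]
Cauchy's formula in each variable gives the right side of (\ref{residue_sum}).
\end{proof}

\section{The $\tau$-function evaluated at trace invariants}
\label{sec_trace}

Let $X=\diag(x_1,\dots,x_n)$, with the $x_i$ distinct and nonzero, and let $[X]$ denote the sequence $t_j=\frac1j\tr X^j$. Then $s_\lambda([X])=0$ unless $\ell(\lambda)\le n$. The remaining partitions correspond bijectively to the integer sequences
\[
l_1>\dots>l_n\ge1-n,\qquad l_j:=\lambda_j-j+1 .
\]
In these coordinates, the bialternant formula \cite[I.(3.1)]{Mac} and Frobenius' dimension formula \cite[(4.11)]{FH} read
\begin{align}
s_\lambda([X])&=\frac{\prod_{i=1}^nx_i^{n-1}}{\Delta(x)}\,\det\big(x_i^{l_j}\big)_{1\le i,j\le n},
\label{bialternant}\\
\frac{d_\lambda}{|\lambda|!}&=\frac{\Delta(l)}{\prod_{j=1}^n(l_j+n-1)!}.
\label{dimension}
\end{align}
The boxes in row $j$ of $\lambda$ have contents $1-j,\dots,l_j-1$. By (\ref{P_shift}) and (\ref{generic}), $P$ has no integer zeros and the product along each row telescopes:
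\begin{equation}
r_\lambda=\prod_{j=1}^n\beta^{\,l_j+j-1}\frac{P(l_j)}{P(1-j)}.
\label{content}
\end{equation}
Multiplying these three expressions and summing gives
\begin{equation}
\tq([X])=\frac{\beta^{\frac12n(n-1)}\prod_{i=1}^nx_i^{n-1}}{n!\,\Delta(x)\prod_{j=1}^nP(1-j)}\;S(x),
\label{tau_S}
\end{equation}
where
\begin{equation}
S(x):=\sum_{l_1,\dots,l_n\ge1-n}\Delta(l)\,\det\big((\beta x_i)^{l_j}\big)\prod_{j=1}^n\frac{P(l_j)}{(l_j+n-1)!}.
\label{S_def}
\end{equation}
We have dropped the ordering of the $l_j$ and divided by $n!$, since the summand is symmetric and vanishes when two of them agree. The identity (\ref{tau_S}) holds term by term, so the Schur series converges absolutely whenever $S(x)$ does.

\section{The matrix integral representation}
\label{sec_matrix}

The space $\Nor^{n\times n}_{\CC_n}$ consists of the matrices $M=UZU^\dagger$ with $U\in U(n)$, $Z=\diag(\zeta_1,\dots,\zeta_n)$ and $\zeta_j\in\CC_n$. The integral of \cite{HR} is
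\begin{equation}
\Zb_{d\mu_q}(Y):=\int_{\Nor^{n\times n}_{\CC_n}}d\mu_q(M)\,e^{\tr YM},
\qquad
d\mu_q(M):=\det A(M)\;\Delta(\zeta)^2\,dU\prod_{j=1}^nd\zeta_j .
\label{Z_def}
\end{equation}
Here $dU$ is the Haar measure of mass one and $(U,\zeta)$ ranges over $U(n)\times(\CC_n)^n$. This is the meaning that the Lebesgue measure on normal matrices has in the computation of \cite[Section 5]{HR}; see also \cite[(5.2)]{BH}.

We use the Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ}: for all complex diagonal matrices $Y=\diag(y_1,\dots,y_n)$ and $Z$,
\begin{equation}
\Delta(y)\Delta(\zeta)\int_{U(n)}e^{\tr YUZU^\dagger}dU=\Big(\prod_{i=1}^{n-1}i!\Big)\det\big(e^{y_i\zeta_j}\big)_{1\le i,j\le n}.
\label{HCIZ}
\end{equation}

Now let $X=\diag(x_1,\dots,x_n)$ be any invertible diagonal matrix. Choose any logarithms $\ln x_i$, equal eigenvalues receiving equal logarithms, and put $\ln(-\beta X):=\ln(-\beta)I+\ln X$. When eigenvalues coincide, $\Delta(\ln x)/\Delta(x)$ is defined by continuity.

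\begin{theorem}
\label{thm_main}
The series $\tq([X])$ and the integral (\ref{Z_def}) converge absolutely, and
\begin{equation}
\tq([X])=c_n\,
\frac{\beta^{\frac12 n(n-1)}\big(\prod_{i=1}^n x_i^{n-1}\big)\Delta(\ln x)}{\big(\prod_{i=1}^n i!\big)\Delta(x)}\,
\Zb_{d\mu_q}\big(\ln(-\beta X)\big),
\label{main_formula}
\end{equation}
where
\begin{equation}
c_n:=\frac{\beta^{n(n-1)}}{(-2\pi\ii)^n\prod_{j=1}^nP(1-j)}
=\frac{\beta^{n(n-1)}}{(-2\pi\ii)^n}\prod_{k=1}^{n-1}H_q(-k\beta)^{n-k}.
\label{c_n}
\end{equation}
\end{theorem}

\begin{proof}
For any matrix $Y$, with operator norm $\|Y\|$, we have $|\tr YUZU^\dagger|\le\|Y\|\sum_j|\zeta_j|$. By Theorem \ref{thm_residues}, the integral (\ref{Z_def}) therefore converges absolutely and locally uniformly in $Y$. It equals (\ref{residue_sum}) for the entire function
\[
F(\zeta)=\Delta(\zeta)^2\int_{U(n)}e^{\tr YUZU^\dagger}dU .
\]
Suppose that the $x_i$ are distinct and take $Y=\ln(-\beta X)$. Then $e^{y_i}=-\beta x_i$ and $\Delta(y)=\Delta(\ln x)\neq0$. At integer points, (\ref{HCIZ}) gives
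\[
\Delta(\ln x)\,F(l)\prod_{j=1}^n(-1)^{l_j}=\Big(\prod_{i=1}^{n-1}i!\Big)\Delta(l)\det\big((\beta x_i)^{l_j}\big).
\]
So (\ref{residue_sum}) says that $S(x)$ converges absolutely and that
\[
\Delta(\ln x)\,\Zb_{d\mu_q}(Y)=(-2\pi\ii\,\beta^{1-n})^n\Big(\prod_{i=1}^{n-1}i!\Big)S(x).
\]
Substitution in (\ref{tau_S}) gives (\ref{main_formula}). The second form of $c_n$ follows from (\ref{P_shift}).

Schur polynomials have nonnegative coefficients, so absolute convergence of $\tq([X])$ for all distinct positive $x_i$ implies absolute and uniform convergence on every polydisc. The case of coinciding eigenvalues follows by continuity.
\end{proof}

\begin{remark}[Normalization]
\label{rem_normalization}
For $n=1$, the formula printed in \cite[Theorem 5.1]{HR} reads $\tq([x])=\Zb_{d\mu_q}(\ln x)$. However, (\ref{tau_def}) and (\ref{residue_sum}) give
\[
\tq([x])=1+\beta x+O(x^2),\qquad
\Zb_{d\mu_q}(\ln x)=-2\pi\ii\,\big(1-x+O(x^2)\big).
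\]
A constant factor and the rescaling $x\mapsto-\beta x$ are thus unavoidable. By Theorem \ref{thm_main}, the formula holds exactly as printed, for every $n$, once $A(z)$ is replaced by $c_n^{1/n}(-\beta)^zA(z)$.
\end{remark}

\begin{remark}[Nondiagonal matrices]
The function $\Zb_{d\mu_q}(Y)$ is entire in the entries of $Y$ and invariant under conjugation by $U(n)$, hence by $GL_n(\Cbb)$. It therefore depends only on the eigenvalues of $Y$, and (\ref{main_formula}) holds for every invertible $X$.
\end{remark}

Finally, let $q$ and $\beta\ne0$ be complex, with $0<|q|<1$ and subject to (\ref{generic}). The restriction (\ref{real_range}) was used only for the convergence of the product (\ref{P_def}) and for the bound $|H_q(\beta z)|\le1$. The first is needed to define the kernel, and implies the rest of Lemma \ref{lem_P}. The next lemma, proved in Appendix \ref{app}, shows that it also implies a substitute for the second.

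\begin{lemma}
\label{lem_complex}
Suppose that, for some choice of the logarithms $\ln a_m$, the product (\ref{P_def}) converges locally uniformly on $\Cbb$. Then there are constants $R$ and $K$ such that $|H_q(\beta z)|\le K$ for $\Re z\ge R$, $|\Im z|\le\epsilon$.
\end{lemma}

In the proof of Theorem \ref{thm_residues} we then have $I_{l+1}\le Ke^bI_l/l$ for large $l$, and nothing else changes. Hence {\em Theorem \ref{thm_main} holds, with any value of $\ln(-\beta)$, for all complex $q$ and $\beta$ as above for which the product defining the kernel converges locally uniformly.}

\appendix

\section{Appendix: Proofs of Lemmas \ref{lem_P} and \ref{lem_complex}}
\label{app}

Write $g_a(z):=a^z\Gamma(a)/\Gamma(a+z)$, so that $P=\prod_mg_{a_m}$.

\begin{proof}[Proof of Lemma \ref{lem_P}]
Euler's limit \cite[\S12.11]{WW}
\begin{equation}
\frac1{\Gamma(w)}=\lim_{k\to\infty}\frac{w(w+1)\cdots(w+k)}{k!\,k^w}
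\label{Euler_limit}
\end{equation}
gives, for $a>0$,
\[
g_a(z)=\prod_{k=0}^\infty\Big(1+\frac z{a+k}\Big)\Big(1+\frac1{a+k}\Big)^{-z},
\]
since the second factors telescope. Uniformly for bounded $z$, we have $(1+zu)(1+u)^{-z}=1+O(u^2)$ as $u\to0$. Moreover
\[
\sum_{m,k\ge0}(a_m+k)^{-2}\le\sum_{m\ge0}\big(a_m^{-2}+a_m^{-1}\big)<\infty .
\]
So the product over $m$ and $k$ converges absolutely and locally uniformly, and $P$ is entire. Multiplying the relations $g_{a_m}(0)=1$ and $g_{a_m}(z)=(1-\beta q^mz)\,g_{a_m}(z+1)$ over $m$ gives (\ref{P_shift}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_complex}]
Let $T$ be the half-strip $\Re z\ge0$, $|\Im z|\le\epsilon+1$. The factor $g_{a_m}$ vanishes at $-a_m,-a_m-1,\dots$. If $-a_m\in T$, it therefore has a zero in the compact set $T\cap\{\Re z\le1\}$. The factors of the convergent product tend to $1$ uniformly on that set, so this happens for only finitely many $m$. Hence, for $R$ large enough,
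\[
|z+a_m|\ge1\qquad\text{for all } m\ge0,\quad \Re z\ge R,\quad |\Im z|\le\epsilon .
\]
Choose $N$ with $|q|^N\le\frac14$, and enlarge $R$ so that $R\ge2|a_{N-1}|$. For such $z$, split the factors of $|H_q(\beta z)|=\prod_m|a_m|/|a_m+z|$ into three groups.
\begin{enumerate}
\item If $|a_m|\le|z|/2$, the factor is at most $2|a_m|/|z|\le1$. This group includes all $m<N$.
\item If $|z|/2<|a_m|<2|z|$, the factor is at most $2|z|$. There are at most $N$ such $m$.
\item The factors with $|a_m|\ge2|z|$ have product at most $\prod_{k\ge0}(1-|q|^k/2)^{-1}=H_{|q|}(\frac12)$.
\end{enumerate}
The powers of $|z|$ cancel, and $|H_q(\beta z)|\le4^NH_{|q|}(\frac12)\prod_{m<N}|a_m|$.
\end{proof}

\end{document}
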